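\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!65!black]{hyperref}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{char}

\title{Residues and the Geproci Property in Characteristic Zero}
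\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite set spanning $\PP^n$ is geproci if its projection from a general point is a complete intersection in $\PP^{n-1}$. Such sets exist in $\PP^3$ in every characteristic, and they were recently constructed in every $\PP^n$, $n\ge4$, in positive characteristic. We prove that in characteristic zero there are no geproci sets in $\PP^n$ for any $n\geq4$. Hence, for $n\geq 4$, geproci sets exist in $\PP^n$ if and only if the characteristic is positive. The proof is effective: a geproci set of $N$ points in $\PP^n$, $n\geq4$, can only exist in a characteristic $p$ with $0<p<N^6$. We differentiate the Euler--Jacobi formula with respect to the center of projection, and deduce that a certain sum of squares of integers vanishes in the ground field.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field and let $n\geq3$. A finite set $Z\subset\PP^n_K$ is called \emph{geproci of type $(d_1,\ldots,d_{n-1})$} if it spans $\PP^n$ and its image under projection from a general point is a reduced complete intersection in $\PP^{n-1}$ of hypersurfaces of degrees $d_1,\ldots,d_{n-1}$. We consider the problem of deciding for which $K$ and $n$ such sets exist.

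For $n=3$ they exist over every $K$. The first examples are the grids on a smooth quadric, pointed out by Panov in response to a question of Polizzi. Many others are now known, both over the complex numbers \cite{CM,Book} and in positive characteristic \cite{Kettinger}; see \cite{Survey} for the history.

For $n\geq4$, the absence of complex examples was noted by Chiantini and Migliore \cite{CM}. Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond excluded the type $(2,2,2)$ in $\PP^4_{\mathbb C}$ \cite[Theorem 8.32]{Book}, and suggested in \cite{Geprofi} that there may be no examples at all. The same authors then discovered that Artin--Schreier configurations give infinitely many geproci sets in every $\PP^n$ over every algebraically closed field of positive characteristic \cite[Theorem 4.7]{AS}. They asked whether a geproci set exists for some $n\geq 4$ in characteristic zero \cite[Question 6.5]{AS}, and the recent survey \cite[\S3.5]{Survey} records that only partial nonexistence results are known.

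We answer this question in the negative, for all $n\geq4$ and all types. Our main result, Theorem~\ref{thm:main}, says that if $Z\subset\PP^n_K$ is a geproci set of $N$ points and $n\geq4$, then
\[
0<\ch K<N^6.
\]
This turns the existence theorem of \cite{AS} into a characterization; see Corollary~\ref{cor:iff}: \emph{there is a geproci set in $\PP^n_K$ if and only if $n=3$ or $\ch K>0$.} It also follows that in characteristic zero a general projection of a nondegenerate finite set to a smaller space of dimension at least three is never a complete intersection; see Corollary~\ref{cor:lower}. We do not claim that the exponent $6$ is optimal. The examples of \cite{AS} show that it cannot be lowered below $1$.

The proof studies the Cayley--Bacharach relation of the projected points. Its coefficients $c_1,\ldots,c_N$ are the reciprocals of the Jacobians of the complete intersection, and they are rational functions of the coordinates $w_a$ of the center. When $n\geq4$, we show in Proposition~\ref{prop:identity} that
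\[
\sum_{i<k}\Bigl(\frac{\partial}{\partial w_a}\log\frac{c_i}{c_k}\Bigr)^2=0.
\]
Along a divisor on which $c_i$ has order $\nu_i$, this identity gives $\sum_{i<k}(\nu_i-\nu_k)^2=0$ in $K$. In characteristic zero the ratios $c_i/c_k$ must therefore be constant, and this forces $Z$ into a hyperplane.

The tools are classical. Differentiating the Euler--Jacobi formula along a family is the idea behind the Reiss relation; see \cite[Chapter 5]{GH}. The Cayley--Bacharach property of general projections is considered in \cite[\S8.4]{Book}, and derivatives of an unexpected hypersurface with respect to its general point appear in \cite{DFHMST,HMNT}. The new ingredient is the quadratic identity above.

In Section~\ref{sec:residues} we collect two facts about reduced complete intersections. In Section~\ref{sec:center} we work out what happens when the center of projection moves. Section~\ref{sec:identity} proves the quadratic identity; the case of $\PP^4$ needs a finer computation than the others. Theorem~\ref{thm:main} and its consequences are in Section~\ref{sec:main}, and Section~\ref{sec:questions} lists some questions that remain.

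\section{Residues and differential forms on complete intersections}
\label{sec:residues}

In this section $L$ is an infinite field, $r\geq2$, and $S=L[x_0,\ldots,x_r]$. Let $Y\subset\PP^r_L$ be a set of $N$ distinct $L$-rational points whose homogeneous ideal is a complete intersection
\[
I=(F_1,\ldots,F_r),\qquad \deg F_j=d_j\geq2.
\]
Thus $N=d_1\cdots d_r\geq d_1+\cdots+d_r$. We assume that $\ch L=0$ or $\ch L>N$, and we set
\[
m=d_1+\cdots+d_r-r-1.
\]
Write $\partial_b=\partial/\partial x_b$, and let $\fa\subset S$ be the ideal generated by all the partial derivatives $\partial_bF_j$.

Fix vectors $q_1,\ldots,q_N\in L^{r+1}$ representing the points. By a \emph{function on $Y$} we mean an element of the ring $L^N$. A polynomial $f$ defines the function $(f(q_1),\ldots,f(q_N))$, which we also denote by $f$. Let $A_k\subset L^N$ be the image of $S_k$, with $A_k=0$ for $k<0$.

Let $\Omega^k$ be the free $S$-module of polynomial differential $k$-forms in $x_0,\ldots,x_r$. We give weight one to each $x_b$ and to each $dx_b$, and we put $\vol=dx_0\wedge\cdots\wedge dx_r$. Denote by $\iota$ the contraction with the Euler field $\sum x_b\partial_b$. Then $\iota^2=0$, and for $\Gamma$ homogeneous of weight $e$ we have Cartan's formula
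\begin{equation}
\label{eq:cartan}
e\,\Gamma=\iota\, d\Gamma+d\,\iota\Gamma.
\end{equation}

An equality of forms \emph{on $Y$} means that their coefficients agree at each $q_i$. In such an equality we allow forms to be multiplied by functions on $Y$. The symbol $\equiv$ always denotes congruence of polynomial forms modulo $\fa$, coefficient by coefficient.

We have $\iota\,dF_j=d_jF_j=0$ on $Y$. At each $q_i$, the map $\iota$ is injective on $(r+1)$-forms, and the $r$-forms that it kills are the multiples of $\iota\vol$. Hence there is a function $J$ with
\begin{equation}
\label{eq:J}
\Delta:=dF_1\wedge\cdots\wedge dF_r=J\,\iota\vol\quad\text{on }Y.
\end{equation}
Each $J_i$ is nonzero, because $Y$ is reduced. For $\varphi\in L^N$ define
\[
c_i=\frac1{J_i},\qquad \Res(\varphi)=\sum_{i=1}^Nc_i\varphi_i.
\]

The first lemma combines the Euler--Jacobi formula with the Cayley--Bacharach theorem; see \cite{EGH} and \cite[Chapter 5]{GH}. We recall the classical proof, which works over any infinite field.

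\begin{lemma}
\label{lem:duality}
A function $\varphi$ belongs to $A_k$ if and only if $\Res(\varphi f)=0$ for every $f\in S_{m-k}$. In particular, $A_m=\ker\Res$.
\end{lemma}

\begin{proof}
The $h$-vector of $Y$ is symmetric of degree $m+1$, so $\dim A_k+\dim A_{m-k}=N$ for all $k$. Since the pairing $\Res(\varphi\psi)$ on $L^N$ is nondegenerate, it suffices to show that $\Res$ vanishes on $A_m$.

For $f\in S_m$, the quotient $f(q_i)/J_i$ is unchanged when $q_i$ is rescaled. After a change of coordinates we may therefore assume $q_i=(1,y_i)$, and then $J_i=\det(\partial_bF_j(q_i))_{1\leq j,b\leq r}$. Write
\[
F_j(1,y)-F_j(1,y')=\sum_{b=1}^r a_{jb}(y,y')\,(y_b-y'_b),\qquad \deg a_{jb}\leq d_j-1,
\]
and let $B=\det(a_{jb})$. Then $B(y_i,y_i)=J_i$, and $B(y_k,y_i)=0$ for $k\neq i$. The total degree of $B$ is at most $m+1$, so $B(y,y_i)-B(y,y_1)$ has degree at most $m$ in $y$. Thus $A_m$ contains the vectors $J_ie_i-J_1e_1$, where the $e_i$ are the standard basis vectors of $L^N$. These vectors span $\ker\Res$, and $\dim A_m=N-1$.
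\end{proof}

\begin{definition}
A homogeneous form $\Gamma\in\Omega^k$ is a \emph{cycle} if $\iota\Gamma=0$ on $Y$.
\end{definition}

These are the cycles of the Koszul complex of $S/I$. The next lemma is an explicit version of the known fact that the Koszul homology of a complete intersection is the exterior algebra on the classes $dF_j$; compare \cite{Herzog,Tate}. We need the congruence in its statement, so we give the proof.

\begin{lemma}
\label{lem:cycles}
Let $\Gamma\in\Omega^k$ be a cycle of weight $e$, where $1\leq e\leq N$. Then there is a form $\Xi\in\Omega^{k+1}$ of weight $e$, with $e\,\Xi\equiv d\Gamma$, such that
\[
\Gamma=\iota\Xi+\sum\kappa_{j_1\ldots j_k}\,dF_{j_1}\wedge\cdots\wedge dF_{j_k}\quad\text{on }Y.
\]
Here the coefficients $\kappa_{j_1\ldots j_k}$ lie in $L$, and the sum runs over the indices with $d_{j_1}+\cdots+d_{j_k}=e$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, take $\Xi=d\Gamma/e$. For $k\geq1$, write $\iota\Gamma=\sum_jF_j\alpha_j$, with $\alpha_j\in\Omega^{k-1}$ of weight $e-d_j$. Applying $\iota$ gives $\sum_jF_j\,\iota\alpha_j=0$. The $F_j$ form a regular sequence, so every $\iota\alpha_j$ has coefficients in $I$. Thus every $\alpha_j$ is a cycle.

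On $Y$, each $\alpha_j$ is then the sum of a form $\iota\Xi_j$ and a linear combination of products of $k-1$ of the $dF$'s, of weight $e-d_j$. For $e-d_j\geq1$ this is the induction hypothesis. Otherwise $\alpha_j$ is zero or a constant, and we take $\Xi_j=0$. By \eqref{eq:cartan},
\[
e\,\Gamma=\iota\,d\Gamma+\sum_jdF_j\wedge\alpha_j\quad\text{on }Y.
\]
Since $dF_j\wedge\iota\Xi_j=-\iota(dF_j\wedge\Xi_j)$ on $Y$, the form $\Xi=\frac1e\bigl(d\Gamma-\sum_jdF_j\wedge\Xi_j\bigr)$ has the required properties.
\end{proof}

\section{Moving the center of projection}
\label{sec:center}

Let $Z\subset\PP^n_K$ be a geproci set of $N$ points, of type $(d_1,\ldots,d_r)$, where $r=n-1$. Represent its points by vectors $(z_i,t_i)\in K^{r+1}\times K$. Projection from $[-w:1]$ to the last coordinate hyperplane sends the $i$-th point to the class of
\[
q_i=z_i+t_iw.
\]
We regard $w=(w_0,\ldots,w_r)$ as a vector of indeterminates and work over $L=K(w_0,\ldots,w_r)$. The vectors $q_i$ define a set $Y\subset\PP^r_L$, and $t=(t_1,\ldots,t_N)$ is a function on $Y$.

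\begin{lemma}
\label{lem:generic}
The set $Y$ consists of $N$ distinct points and is a complete intersection of type $(d_1,\ldots,d_r)$. Moreover, all $d_j\geq2$, and $t\notin A_1$.
\end{lemma}

\begin{proof}
The points are distinct because a general projection is injective on $Z$. Let $I$ be the ideal of $Y$. Choose $k_0\geq N$ such that $I$ is generated in degrees at most $k_0$. Each $I_k$ is the kernel of a matrix with entries in $K[w]$. Specialize $w$ to a general point of $K^{r+1}$. Then, for all $k\leq k_0$, a basis of $I_k$ specializes to a basis of the degree-$k$ part of the ideal of the projected set, and the rank of $S_1\otimes I_{k-1}\to I_k$ is preserved. The two ideals therefore have the same number of minimal generators in each degree. This proves the first assertion.

The vectors $(q_i,t_i)$ are the images of the $(z_i,t_i)$ under an automorphism of $L^{r+2}$, so they span $L^{r+2}$. Hence no nonzero linear form vanishes at all the $q_i$, and no linear form $\ell$ satisfies $\ell(q_i)=t_i$ for all $i$.
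\end{proof}

For the rest of this section and in Section~\ref{sec:identity}, we assume that $\ch K=0$ or $\ch K>N$. All the notation of Section~\ref{sec:residues} then applies to $Y$.

The derivation $D_b=\partial/\partial w_b$ acts on $L$, on $L^N$, and on the coefficients of polynomials in $S$. Since $t_i\in K$, the chain rule gives
\begin{equation}
\label{eq:chain}
D_b\bigl(f(q_i)\bigr)=(D_bf)(q_i)+t_i\,(\partial_bf)(q_i),\qquad f\in S.
\end{equation}
Fix an index $a\in\{0,\ldots,r\}$, and abbreviate $D=D_a$ and $\partial=\partial_a$. Define a function $\omega$ on $Y$ and a linear map $\Phi\colon S_{m-1}\to L$ by
\[
\omega_i=\frac{Dc_i}{c_i}=-\frac{DJ_i}{J_i},\qquad \Phi(f)=\Res(tf).
\]

\begin{proposition}
\label{prop:derivative}
The following statements hold.
\begin{enumerate}
\item If $f\in\fa_k$, then $tf\in A_{k+1}$. In particular, $\Phi$ vanishes on $\fa_{m-1}$.
\item If $f\in S_m$, then $\Res(\omega f)=-\Phi(\partial f)$.
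\item If $f\in\fa_k$, then $\omega f+t\,\partial f\in A_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Applying \eqref{eq:chain} to $F_j(q_i)=0$ gives
\begin{equation}
\label{eq:DF}
t\,\partial_bF_j=-D_bF_j\quad\text{on }Y,
\end{equation}
for all $b$ and $j$. This proves the first assertion of (1), and the second follows from Lemma~\ref{lem:duality}.

For (2), apply $D$ to $\sum_i c_if(q_i)=0$. We obtain $\Res(\omega f)+\Res(Df)+\Res(t\,\partial f)=0$. The middle term vanishes because $Df\in S_m$.

For (3), let $G\in S_{m-k}$. By (2) and (1),
\[
\Res\bigl((\omega f+t\,\partial f)G\bigr)=-\Phi\bigl(\partial(fG)\bigr)+\Phi(G\,\partial f)=-\Phi(f\,\partial G)=0.
\]
Now apply Lemma~\ref{lem:duality}.
\end{proof}

Set $u_j=d(\partial F_j)$, a closed $1$-form of weight $d_j-1$. Apply parts (1) and (3) to the coefficients of $dF_j$. This gives polynomial $1$-forms $g_j$ and $\rho_j$, of weights $d_j+1$ and $d_j$, such that
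\begin{equation}
\label{eq:g-rho}
g_j=t\,dF_j,\qquad \rho_j=\omega\,dF_j+t\,u_j\qquad\text{on }Y.
\end{equation}

\begin{remark}
Part (1) alone does not force $t$ to be linear. For instance, on the $27$ points of $\PP^3_{\mathbb C}$ defined by $x_1^3=x_2^3=x_3^3=x_0^3$, the function $t=x_1x_2x_3/x_0^2$ is not in $A_1$, but $tx_b^2\in A_3$ for every $b$. Our proof will also use the zeros and poles of the $c_i$ as functions of the center.
\end{remark}

\section{A quadratic identity}
\label{sec:identity}

From now on $n\geq4$, that is, $r\geq3$. For a function $\varphi$ on $Y$, set
\[
C(\varphi)=\sum_{i=1}^N\omega_i\varphi_i-\frac1N\Bigl(\sum_{i=1}^N\omega_i\Bigr)\Bigl(\sum_{i=1}^N\varphi_i\Bigr).
\]
The map $C$ is $L$-linear and vanishes on constant functions. Our goal is to prove that $C(\omega)=0$.

If $\Theta\in\Omega^r$ is a cycle, then $\Theta=\varphi\Delta$ on $Y$ for a unique function $\varphi$, which we denote by $\Theta/\Delta$. We also let $\Phi$ act on forms of top degree by $\Phi(f\vol)=\Phi(f)$.

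\begin{lemma}
\label{lem:key}
Let $\Gamma\in\Omega^2$ be a cycle of weight $d_j+d_k$, where $j\neq k$. Let $\Lambda$ be the wedge product, in increasing order, of the $dF_l$ with $l\neq j,k$, and put $\varphi=(\Gamma\wedge\Lambda)/\Delta$.
\begin{enumerate}
\item If $r\geq4$, then $C(\varphi)=0$.
\item If $r=3$, so that $\Lambda=dF_l$, then $C(\varphi)=-\dfrac{\Phi(d\Gamma\wedge u_l)}{d_j+d_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Xi$ as in Lemma~\ref{lem:cycles}. Since $\iota\Lambda=0$ on $Y$, there is $\kappa\in L$ with
\[
\Gamma\wedge\Lambda=\iota(\Xi\wedge\Lambda)+\kappa\Delta\quad\text{on }Y.
\]
The form $\Xi\wedge\Lambda$ has weight $d_1+\cdots+d_r$, so it equals $f\vol$ for some $f\in S_m$. By \eqref{eq:J}, we have $\varphi_i-\kappa=c_if(q_i)$. In particular, $\sum_i(\varphi_i-\kappa)=\Res(f)=0$. Proposition~\ref{prop:derivative}(2) now gives
\[
C(\varphi)=C(\varphi-\kappa)=\Res(\omega f)=-\Phi(\partial f).
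\]

If $r\geq4$, then $\Lambda$ has at least two factors, so $f\in\fa^2$. Hence $\partial f\in\fa$ and $\Phi(\partial f)=0$. If $r=3$, then
\[
(\partial f)\vol=\partial\Xi\wedge dF_l+\Xi\wedge u_l\equiv\frac{d\Gamma\wedge u_l}{d_j+d_k},
\]
where $\partial$ acts on the coefficients of $\Xi$. Since $\Phi$ vanishes on $\fa_{m-1}$, this proves (2).
\end{proof}

\begin{proposition}
\label{prop:identity}
Let $Z\subset\PP^n_K$, $n\geq4$, be a geproci set of $N$ points, and assume that $\ch K=0$ or $\ch K>N$. Then, for every $a\in\{0,\ldots,r\}$,
\begin{equation}
\label{eq:identity}
\sum_{i<k}\Bigl(\frac{D_ac_i}{c_i}-\frac{D_ac_k}{c_k}\Bigr)^2=0.
\end{equation}
\end{proposition}

\begin{proof}
The left side equals $N\,C(\omega)$. Number the generators so that $d_1$ is the largest degree. For $k\geq2$, consider the polynomial $2$-form
\[
\Gamma_k=dF_1\wedge\rho_k-g_1\wedge u_k
\]
of weight $d_1+d_k$. By \eqref{eq:g-rho}, we have $\Gamma_k=\omega\,dF_1\wedge dF_k$ on $Y$. Hence $\Gamma_k$ is a cycle, and
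\[
\omega=(\Gamma_2\wedge dF_3\wedge\cdots\wedge dF_r)/\Delta.
\]
If $r\geq4$, Lemma~\ref{lem:key}(1) gives $C(\omega)=0$, and we are done.

Assume now that $r=3$. We compute $C(\omega)$ in two ways. The form $g_1$ is a cycle of weight $d_1+1$, and no $F_j$ has this degree. By Lemma~\ref{lem:cycles}, there is $\beta\in\Omega^2$ of weight $d_1+1$ such that
\begin{equation}
\label{eq:beta}
\iota\beta=t\,dF_1\quad\text{on }Y,\qquad dg_1\equiv(d_1+1)\beta.
\end{equation}
Put $\lambda=\Phi(\beta\wedge u_2\wedge u_3)$.

\smallskip
\emph{First computation.} The $u_k$ are closed, so
\[
d\Gamma_k=-dF_1\wedge d\rho_k-dg_1\wedge u_k\equiv-(d_1+1)\,\beta\wedge u_k.
\]
Apply Lemma~\ref{lem:key}(2) to $\omega=(\Gamma_2\wedge dF_3)/\Delta$ and to $-\omega=(\Gamma_3\wedge dF_2)/\Delta$. Since $u_3\wedge u_2=-u_2\wedge u_3$, we obtain
\begin{equation}
\label{eq:first}
C(\omega)=\frac{(d_1+1)\lambda}{d_1+d_2}=\frac{(d_1+1)\lambda}{d_1+d_3}.
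\end{equation}

\smallskip
\emph{Second computation.} We differentiate the definition \eqref{eq:J} of $J$. Let $\iota_a$ denote contraction with $\partial_a$, and define $1$-forms of weight $d_j$ by
\[
\sigma_j=\rho_j+d(DF_j).
\]
By \eqref{eq:chain} and \eqref{eq:g-rho}, applying $D$ to the value of $dF_j$ at $q_i$ gives the value at $q_i$ of
\[
d(DF_j)+t\,u_j=\sigma_j-\omega\,dF_j.
\]
Applying $D$ to the value of $J\,\iota\vol$ gives the value of $-\omega\Delta+tJ\,\iota_a\vol$. Therefore, on $Y$,
\begin{equation}
\label{eq:variation}
2\omega\Delta=\sigma_1\wedge dF_2\wedge dF_3+dF_1\wedge\sigma_2\wedge dF_3+dF_1\wedge dF_2\wedge\sigma_3-tJ\,\iota_a\vol.
\end{equation}

Next, $tJ\vol=\beta\wedge dF_2\wedge dF_3$ on $Y$, because $\iota$ sends both sides to $t\Delta$. Contracting with $\partial_a$ gives
\[
tJ\,\iota_a\vol=\iota_a\beta\wedge dF_2\wedge dF_3+(\partial F_2)\,\beta\wedge dF_3-(\partial F_3)\,\beta\wedge dF_2\quad\text{on }Y.
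\]
Thus \eqref{eq:variation} becomes
\begin{equation}
\label{eq:three-terms}
2\omega\Delta=\Theta_1\wedge dF_3+\Theta_2\wedge dF_3-\Theta_3\wedge dF_2\quad\text{on }Y,
\end{equation}
where
\[
\Theta_1=(\sigma_1-\iota_a\beta)\wedge dF_2,\qquad
\Theta_k=dF_1\wedge\sigma_k-(\partial F_k)\,\beta\quad(k=2,3).
\]
The forms $\Theta_1$ and $\Theta_2$ have weight $d_1+d_2$, and $\Theta_3$ has weight $d_1+d_3$.

We check that these three forms are cycles. By \eqref{eq:g-rho}, Euler's formula and \eqref{eq:DF},
\[
\iota\sigma_j=(d_j-1)\,t\,\partial F_j+d_j\,DF_j=-t\,\partial F_j\quad\text{on }Y.
\]
Together with \eqref{eq:beta} and $\iota\,\iota_a=-\iota_a\,\iota$, this gives, on $Y$,
\begin{align*}
\iota(\sigma_1-\iota_a\beta)&=-t\,\partial F_1+t\,\partial F_1=0,\\
\iota\Theta_k&=t\,(\partial F_k)\,dF_1-(\partial F_k)\,t\,dF_1=0\qquad(k=2,3).
\end{align*}
Modulo $\fa$, their differentials are
\[
d\Theta_1\equiv0,\qquad d\Theta_k\equiv-\beta\wedge u_k\quad(k=2,3).
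\]
Applying Lemma~\ref{lem:key}(2) to each of the three terms of \eqref{eq:three-terms}, we find
\begin{equation}
\label{eq:second}
2\,C(\omega)=\frac{\lambda}{d_1+d_2}+\frac{\lambda}{d_1+d_3}.
\end{equation}

Multiply \eqref{eq:second} by $d_1+1$ and use \eqref{eq:first}. The result is $2(d_1+1)\,C(\omega)=2\,C(\omega)$. Since $2d_1\neq0$ in $K$, we conclude that $C(\omega)=0$.
\end{proof}

\begin{example}
\label{ex:simplex}
The identity fails for $n=3$. Let $Z$ be the four coordinate points of $\PP^3$, a geproci set of type $(2,2)$. Here $m=1$, and the $q_i$ are the three standard basis vectors of $L^3$ together with $w$. Hence $(c_1,\ldots,c_4)$ is proportional to $(w_0,w_1,w_2,-1)$, and the left side of \eqref{eq:identity} is $3/w_a^2$.
\end{example}

\section{Geproci sets in higher dimension}
\label{sec:main}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Let $K$ be an algebraically closed field and let $n\geq4$. If $Z\subset\PP^n_K$ is a geproci set of $N$ points, then $0<\ch K<N^6$. In particular, in characteristic zero there are no geproci sets in $\PP^n$ for any $n\geq4$.
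\end{theorem}

\begin{proof}
Suppose that $\ch K=0$ or $\ch K\geq N^6$, so that the results of Sections~\ref{sec:center} and~\ref{sec:identity} apply. We first show that all the ratios $c_i/c_k$ lie in $K$.

Consider the matrix obtained by evaluating the monomials of degree $m$ at $q_1,\ldots,q_N$. Its entries are polynomials in $w$ of degree at most $m$. By Lemma~\ref{lem:duality}, it has rank $N-1$, and $(c_1,\ldots,c_N)$ spans its kernel. By Cramer's rule, this vector is proportional to a vector $(P_1,\ldots,P_N)$ of nonzero polynomials in $K[w]$ of degree at most $m(N-1)<N^2$. Proposition~\ref{prop:identity} gives
\begin{equation}
\label{eq:P}
\sum_{i<k}\Bigl(\frac{D_aP_i}{P_i}-\frac{D_aP_k}{P_k}\Bigr)^2=0\qquad\text{for every }a.
\end{equation}

Let $h\in K[w]$ be irreducible, and let $\nu_i$ be the multiplicity of $h$ in $P_i$. Since $K$ is perfect, we can choose $a$ with $D_ah\neq0$, and then $h$ does not divide $D_ah$. In the local ring $K[w]_{(h)}$, the element $h\,D_aP_i/P_i$ is congruent to $\nu_i\,D_ah$ modulo $h$. Multiplying \eqref{eq:P} by $h^2$ and reducing modulo $h$, we see that the integer
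\[
\sum_{i<k}(\nu_i-\nu_k)^2
\]
vanishes in $K$. This integer is nonnegative, and it is smaller than $N^6$ because $0\leq\nu_i<N^2$. By our assumption on $K$, it is zero. So $\nu_1=\cdots=\nu_N$. As $h$ was arbitrary, $c_i/c_k=P_i/P_k\in K$ for all $i$ and $k$.

It follows that, for any fixed $a$, the function $\omega$ is constant on $Y$. For every $f\in S_m$, Proposition~\ref{prop:derivative}(2) then gives
\[
\Phi(\partial f)=-\omega_1\Res(f)=0.
\]
The map $\partial\colon S_m\to S_{m-1}$ is surjective, because the characteristic is zero or greater than $m$. Thus $\Res(tf)=0$ for every $f\in S_{m-1}$. By Lemma~\ref{lem:duality}, we get $t\in A_1$, which contradicts Lemma~\ref{lem:generic}.
\end{proof}

Together with the construction of \cite{AS}, this settles the existence problem.

\begin{corollary}
\label{cor:iff}
Let $K$ be an algebraically closed field and let $n\geq3$. There is a geproci set in $\PP^n_K$ if and only if $n=3$ or $\ch K>0$.
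\end{corollary}

\begin{proof}
Four noncoplanar points of $\PP^3$ are geproci over every $K$. If $\ch K>0$, then \cite[Theorem 4.7]{AS} provides infinitely many geproci sets in $\PP^n_K$ for every $n\geq3$. Theorem~\ref{thm:main} excludes the remaining cases.
\end{proof}

The theorem also applies to projections from linear spaces of positive dimension.

\begin{corollary}
\label{cor:lower}
Let $Z$ be a set of $N$ points spanning $\PP^n_K$, and let $3\leq s<n$. If $\ch K=0$ or $\ch K\geq N^6$, then the image of $Z$ under a general linear projection to $\PP^s$ is not a complete intersection.
\end{corollary}

\begin{proof}
As in the proof of Lemma~\ref{lem:generic}, the degrees of the minimal generators of the ideal of the image are constant on a dense open set of linear maps $K^{n+1}\to K^{s+1}$. Suppose that they are those of a complete intersection. Every such map factors through $K^{s+2}$, so the composite of two general maps $K^{n+1}\to K^{s+2}\to K^{s+1}$ belongs to this open set. Hence a general projection of $Z$ to $\PP^{s+1}$, which consists of $N$ points spanning $\PP^{s+1}$, is geproci. Since $s+1\geq4$, this contradicts Theorem~\ref{thm:main}.
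\end{proof}

\begin{example}
\label{ex:4p}
For each prime $p\geq3$, \cite[Example 4.3]{AS} gives a geproci set of type $(2,2,p)$ in $\PP^4$ over a field of characteristic $p$. It has $4p$ points. So the least number of points of a geproci set in $\PP^4$ in characteristic $p\geq 3$ is greater than $p^{1/6}$ and at most $4p$. In particular, Theorem~\ref{thm:main} becomes false if $N^6$ is replaced by $N^\varepsilon$ with $\varepsilon<1$.
\end{example}

\section{Further directions}
\label{sec:questions}

\subsection{The characteristic and the type}

Proposition~\ref{prop:identity} holds as soon as the characteristic exceeds $N$. The larger bound in Theorem~\ref{thm:main} is needed only to pass from a congruence modulo $p$ to an equality of integers. On the other hand, each lifting step in \cite{AS} adds a power of $p$ to the type. We have not been able to decide whether this divisibility is forced.

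\begin{question}
Let $Z\subset\PP^n$ be geproci of type $(d_1,\ldots,d_{n-1})$ in characteristic $p>0$, with $n\geq4$. Must $p$ divide $|Z|$? Must it divide at least $n-3$ of the $d_j$?
\end{question}

\subsection{Projections to the plane}

Lemma~\ref{lem:key} needs at least three equations, so Corollary~\ref{cor:lower} says nothing about $s=2$.

\begin{question}
In characteristic zero, is there a finite set spanning $\PP^n$, $n\geq4$, whose general projection to $\PP^2$ is a complete intersection?
\end{question}

\subsection{Gorenstein projections}

Complete intersections cannot be replaced by arithmetically Gorenstein sets in Theorem~\ref{thm:main}. Indeed, the $n+1$ coordinate points of $\PP^n$ project to $n+1$ points in linear general position in $\PP^{n-1}$, and these are arithmetically Gorenstein.

\begin{question}
In characteristic zero and for $n\geq4$, are sets of $n+1$ independent points the only finite sets spanning $\PP^n$ whose general projection is arithmetically Gorenstein?
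\end{question}

\end{document}
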